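\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cs}{$\mathrm{C}^*$-al\-ge\-bra}
\newcommand{\Cr}{\mathrm{C}^*_r}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cb}{\mathrm{cb}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title{Polynomially positive approximations \\ and nuclearity}
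\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much of complete positivity is needed in the approximation property of nuclear \Cs s. If the identity of a \Cs{} approximately factors through matrix algebras $M_n$ by $n^{\eta}$-positive contractions, for some fixed $\eta>0$, then the algebra is nuclear. The same holds for finite rank maps whose order of positivity is a fixed power of their rank, and for unital finite rank maps whose completely bounded norms tend to one at a polynomial rate. We also show that no slower rate is sufficient.
\end{abstract}

\section{Introduction}

By the theorem of M. Choi and E. Effros \cite{CE2} and E. Kirchberg \cite{Kir}, a \Cs{} is nuclear exactly when its identity map approximately factors through matrix algebras by completely positive contractions. This is the completely positive approximation property (CPAP). R. Smith showed that complete contractions may be used instead \cite{Smi}. Y. Sato showed that 2-positive maps are enough in the definition of decomposition rank for unital separable \Cs s, using that 2-positive order zero maps are completely positive \cite{Sat}. On the way, following arguments of A. Kishimoto, S. Sakai and N. Ozawa, he proved that the completely positive maps from matrix algebras into the \Cs{} already detect nuclearity on their own \cite[Theorem 5.1]{Sat}.

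Without the order zero condition, 2-positivity is too weak. For each fixed $k$, J. De Canni\`ere and U. Haagerup approximated the identity of the non-nuclear algebra $\Cr(\F_2)$ by $k$-positive maps of finite rank \cite{DH}. G. Pisier proved that a von Neumann algebra has weak* approximations by positive maps through matrix algebras if and only if it is QWEP and has the weak* positive approximation property, so that the free group factors have such approximations \cite{Pis3}. At the other extreme, an $n$-positive map on $M_n$ is completely positive \cite{Choi1}. Our aim is to locate the point between bounded order and order $n$ at which nuclearity appears. It turns out that any positive power of $n$ is enough, and that nothing smaller is.

Our first main result gives the sufficiency.

\begin{theorem}\label{First}
Let $\kappa:\N\to\N$ be a function such that
\[ \liminf_{n\to\infty}\frac{\log\kappa(n)}{\log n}>0 . \]
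For a \Cs{} $A$ the following conditions are equivalent.
\begin{enumerate}
\item $A$ is nuclear.
\item For any finite set $F\subset A$ and $\varepsilon>0$, there are $n\in\N$ and $\kappa(n)$-positive contractions $\psi:A\to M_n$ and $\varphi:M_n\to A$ such that $\|\varphi\circ\psi(x)-x\|<\varepsilon$ for all $x\in F$.
\item For any finite set $F$ of contractions in $A$ and $\varepsilon>0$, there are $n\in\N$ and a $\kappa(n)$-positive contraction $\varphi:M_n\to A$ such that each $x\in F$ is within $\varepsilon$ of the image of the unit ball of $M_n$.
\item For any finite set $F\subset A$ and $\varepsilon>0$, there are $n\in\N$ and a $\kappa(n)$-positive contraction $T:A\to A$ of rank at most $n$ such that $\|T(x)-x\|<\varepsilon$ for all $x\in F$.
\end{enumerate}
If $A$ is unital, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{4}
\item For any finite set $F\subset A$ and $\varepsilon>0$, there are $n\in\N$ and a unital map $T:A\to A$ of rank at most $n$ such that $\|T\|_{\cb}\le 1+1/\kappa(n)$ and $\|T(x)-x\|<\varepsilon$ for all $x\in F$.
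\end{enumerate}
\end{theorem}

For $\kappa(n)=n$, condition (ii) is the CPAP and (iii) is the one-way CPAP of \cite{Sat}. Perturbation lemmas which replace an almost completely positive map by a completely positive one, such as \cite[Theorem 2.5]{EH}, lose a factor equal to a dimension, so they do not reach small powers of $n$. We do not perturb the given maps. A sampling argument shows that a $k$-positive map satisfies a Schwarz inequality with error $O(1/k)$ on averages of arbitrarily many elements. Iterating it, we control the moments of a Markov operator up to a time of order $\varepsilon^{-1}\log k$. When $\log n=O(\log k)$, this time is long enough to see the spectral radius, and A. Connes' criterion for injectivity applies. The same proof characterizes injective von Neumann algebras (Theorem \ref{Injective}) and gives a lower bound for the rate of weak amenability of non-amenable groups (Corollary \ref{Rate}).

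Our second main result shows that the hypothesis on $\kappa$ cannot be weakened.

\begin{theorem}\label{Second}
If $\kappa:\N\to\N$ satisfies $\liminf_{n\to\infty}\log\kappa(n)/\log n=0$, then the non-nuclear \Cs{} $\Cr(\F_2)$ satisfies conditions {\rm (ii)--(v)} of Theorem \ref{First}.
\end{theorem}

Thus, for an arbitrary function $\kappa$, each of these conditions characterizes nuclearity if and only if $\kappa(n)\ge n^{\eta}$ for some $\eta>0$ and all large $n$. For free groups we also find the order of the exponent: $k$-positive approximation of the generators within $\varepsilon$ requires rank $k^{c/\varepsilon}$ and is possible with rank $k^{C/\varepsilon}$, for small $\varepsilon$ and large $k$. The proof of Theorem \ref{Second} combines the multipliers of \cite{Haa1, DH} with a quantitative strong convergence theorem of C.-F. Chen, J. Garza-Vargas and R. van Handel \cite{CGV}.

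We end the introduction with some conventions. All maps are linear, and $\rank\varphi$ is the dimension of the range of $\varphi$. We write $A^1$ for the closed unit ball of $A$, $\overline{A}$ for the conjugate algebra, $\odot$ for the algebraic tensor product and $\otimes$ for the minimal one. We write $\id_k$ for the identity map of $M_k$ and $\tr$ for the normalized trace on a matrix algebra. A map $\varphi$ is {\it self-adjoint} if $\varphi(x^*)=\varphi(x)^*$ for all $x$, and {\it $k$-positive} if $\varphi\otimes\id_k$ is positive. Inequalities involving scalars are read in the unitization. For a discrete group $\Gamma$, the canonical unitaries of $\Cr(\Gamma)$ are $\lambda_g$, $g\in\Gamma$.

\section{A Schwarz inequality for almost $k$-positive maps}

The following notion allows us to treat all the conditions of Theorem \ref{First} together.

\begin{definition}\label{Almost}
Let $D$ and $B$ be \Cs s and $k\in\N$. A self-adjoint map $\varphi:D\to B$ is {\it almost $k$-positive} if $\varphi\otimes\id_k$ is contractive and
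\[ \varphi\otimes\id_k(x)\ge -\frac1k\quad\text{for every positive contraction } x\in D\otimes M_k . \]
\end{definition}

\begin{lemma}\label{Basic}
Let $\varphi:D\to B$ be a self-adjoint map.
\begin{enumerate}
\item If $\varphi$ is a $k$-positive contraction, then it is almost $k$-positive.
\item If $\varphi$ is unital and $\|\varphi\|_{\cb}\le 1+1/k$, then $(1+1/k)^{-1}\varphi$ is almost $k$-positive.
\item If $\varphi$ is almost $k$-positive, $lm\le k$, and $\theta:B\otimes M_m\to C$ is a completely positive contraction, then $\theta\circ(\varphi\otimes\id_m)$ is almost $l$-positive.
\item If $\varphi$ is almost $k$-positive and has finite rank, then $\varphi^{**}:D^{**}\to B$ is almost $k$-positive and has the same rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A positive map on a unital \Cs{} attains its norm at the unit. Applied to the second dual of $\varphi\otimes\id_k$, this gives $\|\varphi\otimes\id_k\|=\|\varphi^{**}(1)\|\le1$.

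(ii) For a positive contraction $x\in D\otimes M_k$ we have $\|1-x\|\le1$, and hence $1-\varphi\otimes\id_k(x)\le 1+1/k$.

(iii) The map $\varphi\otimes\id_{lm}$ is a corner of $\varphi\otimes\id_k$. A completely positive contraction preserves an inequality $y\ge-c$ with $c\geq 0$, at every matrix level, and $1/k\le 1/l$.

(iv) Since $\varphi$ has finite rank, $\varphi^{**}\otimes\id_k$ is continuous from the weak* topology to the norm topology. The claim follows from Kaplansky's density theorem.
\end{proof}

By (iv), we may assume that the domain is unital whenever the rank is finite.

Let $D$ and $N$ be unital \Cs s, $\tau$ a tracial state of $N$, and $\varphi:D\to N$ a self-adjoint contraction. We define a linear functional $f$ on $D\odot\overline N$ and a convex subset $\cC$ of $D\odot\overline N$ by
\[ f(x\otimes\overline b)=\tau(\varphi(x)b^*),\qquad \cC=\conv\{x\otimes\overline b\ :\ x\in D^1,\ b\in N^1\}. \]
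The set $\cC$ contains $1$ and is closed under products, adjoints, and multiplication by scalars of modulus at most one. The functional $f$ is self-adjoint and $|f|\le1$ on $\cC$.

If $\varphi$ is $k$-positive, then $f(v^*v)\ge0$ whenever $v$ is a sum of $k$ elementary tensors. The next inequality places no restriction on the number of terms. The sampling in its proof is B. Maurey's empirical method \cite{Pis1}.

\begin{proposition}\label{Schwarz}
If $\varphi$ is almost $k$-positive and $k\ge2$, then
\[ f(w^2)\ge f(w)^2-\frac{16}{k}\quad\text{for every self-adjoint } w\in\cC . \]
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_k\in D^1$ and $b_1,\dots,b_k\in N^1$, and set $v_k=\frac1k\sum_i x_i\otimes\overline{b_i}$. The matrix $X=\frac1k[x_i^*x_j]_{i,j}$ is a positive contraction, and the row $\beta=k^{-1/2}(b_1,\dots,b_k)$ is a contraction. Since $\tau$ is a trace,
\begin{equation}\label{sample}
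f(v_k^*v_k)=\frac1{k^2}\sum_{i,j=1}^k\tau\big(b_i\varphi(x_i^*x_j)b_j^*\big)=\tau\big(\beta\,(\varphi\otimes\id_k)(X)\,\beta^*\big)\ge-\frac1k .
\end{equation}

Any $v\in\cC$ is the expectation of $x\otimes\overline b$ for a random pair $(x,b)\in D^1\times N^1$ which takes finitely many values. Let $(x_i,b_i)$, $i=1,\dots,k$, be independent copies of this pair, and take the expectation in \eqref{sample}. Each of the $k(k-1)$ terms with $i\ne j$ contributes $k^{-2}f(v^*v)$, and each term with $i=j$ contributes at most $k^{-2}$. Hence
\[ -\frac1k\le\Big(1-\frac1k\Big)f(v^*v)+\frac1k, \]
so that $f(v^*v)\ge-2/(k-1)\ge-4/k$.

Now let $w\in\cC$ be self-adjoint and $a=f(w)\in[-1,1]$. Then $v=(w-a1)/2$ belongs to $\cC$. Because $f(1)\le1$, we obtain
\[ -\frac{16}k\le 4f(v^2)=f(w^2)-2a^2+a^2f(1)\le f(w^2)-a^2 . \qedhere\]
\end{proof}

The rank enters only through the following estimate.

\begin{lemma}\label{Rank}
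If $\rank\varphi\le r$, then $|f(w)|\le r\|w\|$ for all $w\in D\odot\overline N$, where $\|w\|$ is the minimal tensor norm.
\end{lemma}

\begin{proof}
Choosing an Auerbach basis of the range, we write $\varphi=\sum_i g_i(\,\cdot\,)e_i$ with at most $r$ terms, where $e_i\in N^1$ and $g_i$ is a functional of norm at most one. Then $f=\sum_i g_i\otimes h_i$ with $h_i(\overline b)=\tau(e_ib^*)$. Each $g_i\otimes h_i$ has norm at most one on $D\otimes\overline N$.
\end{proof}

We shall use Haagerup's Cauchy--Schwarz inequality \cite[Lemma 2.4]{Haa2},
\begin{equation}\label{CS}
\Big\|\sum_j y_j\otimes\overline{u_j}\Big\|^2\le\Big\|\sum_j y_j\otimes\overline{y_j}\Big\|\,\Big\|\sum_j u_j\otimes\overline{u_j}\Big\| ,
\end{equation}
which holds for elements $y_j$ and $u_j$ of any two \Cs s.

\begin{theorem}\label{Spectral}
Let $N$ be a unital \Cs{} with a tracial state $\tau$, and let $u_1,\dots,u_m\in N$ be unitaries. Let $\varphi:D\to N$ be an almost $k$-positive map of rank at most $r$, where $k\ge256$. Suppose that $y_1,\dots,y_m\in D^1$ satisfy
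\[ a:=\frac1m\sum_{j=1}^m\Real\tau(\varphi(y_j)u_j^*)>0, \]
and set $t=(1-4/\sqrt k)\,a$. Then
\[ \Big\|\frac1m\sum_{j=1}^m u_j\otimes\overline{u_j}\Big\|\ \ge\ t^{\,2+16\log r/\log k}. \]
\end{theorem}

\begin{proof}
We may assume that $D$ is unital. Let $z\in\cC$ be the real part of $\frac1m\sum_j y_j\otimes\overline{u_j}$, and set $a_i=f(z^{2^i})$ for $i\ge0$ and $\gamma=16/k$. Then $a_0=a$ and $0<t=(1-\sqrt\gamma)a_0<1$. By Proposition \ref{Schwarz},
\[ a_{i+1}\ge a_i^2-\gamma . \]
Let $J\ge0$ be the least integer with $t^{2^J}<\gamma^{1/4}$. We claim that
\begin{equation}\label{doubling}
(1-\sqrt\gamma)\,a_i\ge t^{2^i}\quad\text{for } 0\le i\le J .
\end{equation}
This is an equality for $i=0$. If it holds for some $i<J$, then $a_i\ge\gamma^{1/4}$, so $\gamma\le\sqrt\gamma\,a_i^2$. It follows that $(1-\sqrt\gamma)a_{i+1}\ge((1-\sqrt\gamma)a_i)^2$, which proves the claim.

Set $L=2^J$. From \eqref{doubling} and Lemma \ref{Rank} we have $t^L\le f(z^L)\le r\|z\|^L$. Since $k\ge256$, we also have $t^L<\gamma^{1/4}\le k^{-1/8}$, that is, $1/L<8\log(1/t)/\log k$. Therefore
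\[ \|z\|\ge t\,r^{-1/L}\ge t^{\,1+8\log r/\log k}. \]
On the other hand, \eqref{CS} gives $\|z\|^2\le\|\frac1m\sum_j u_j\otimes\overline{u_j}\|$.
\end{proof}

\section{Proof of Theorem \ref{First} and applications}

Theorem \ref{Spectral} needs a trace. To reach arbitrary \Cs s we pass to the second dual, and then to finite subalgebras of a crossed product. This involves tensoring with matrix algebras, which lowers the order of positivity and raises the rank. Both changes are by constant factors, so a polynomial relation between the two survives.

\begin{definition}
Let $M$ be a von Neumann algebra and $K>0$. We say that $M$ is {\it $K$-approximable} if for any finite set $F\subset M^1$, any weak* neighbourhood $V$ of $0$, and any $k_0\in\N$, there exist $k\ge k_0$, a \Cs{} $D$, and an almost $k$-positive map $\varphi:D\to M$ such that
\[ \rank\varphi\le k^K\quad\text{and}\quad F\subset\varphi(D^1)+V . \]
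We say that $M$ is {\it polynomially approximable} if this holds for some $K$.
\end{definition}

The multiplicative domain argument in the next proof is also used in \cite[Section 6]{Sat}.

\begin{lemma}\label{Matrices}
If $M$ is $K$-approximable, then $M\otimes M_m$ is $(K+1)$-approximable for every $m\in\N$.
\end{lemma}

\begin{proof}
Let $I$ be the directed set of triples $i=(F,V,k_0)$. For each $i\in I$, choose $k_i$ and $\varphi_i:D_i\to M$ as in the definition, with $D_i$ unital. Let $\omega$ be a cofinal ultrafilter on $I$, and define
\[ \Phi:\prod_{i}D_i\to M,\qquad \Phi((y_i)_i)=\text{weak*-}\lim_{i\to\omega}\varphi_i(y_i). \]
Since $k_i\to\infty$, the map $\Phi$ is a completely positive contraction. By the choice of the $\varphi_i$, it maps the closed unit ball onto $M^1$.

Let $u\in M$ be a unitary and $y$ a contraction with $\Phi(y)=u$. Then
\[ 1=\Phi(y)^*\Phi(y)\le\Phi(y^*y)\le1, \]
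and likewise for $yy^*$. So $\Phi$ is unital and $y$ belongs to the multiplicative domain $C$ of $\Phi$ \cite{Choi2}. Hence $\Phi|_C$ is a $*$-homomorphism onto $M$, and $\Phi\otimes\id_m$ maps $(C\otimes M_m)^1$ onto $(M\otimes M_m)^1$.

Thus for each $x\in(M\otimes M_m)^1$ there are contractions $y_i\in D_i\otimes M_m$ such that $\varphi_i\otimes\id_m(y_i)\to x$ weak* along $\omega$. By Lemma \ref{Basic} (iii), $\varphi_i\otimes\id_m$ is almost $l_i$-positive for $l_i=\lfloor k_i/m\rfloor$ once $k_i\ge m$. Its rank is at most $m^2k_i^K$, which is at most $l_i^{K+1}$ when $k_i$ is large.
\end{proof}

\begin{lemma}\label{Permanence}
Let $M$ be polynomially approximable. Then so are
\begin{enumerate}
\item every corner $pMp$,
\item the range of every normal conditional expectation on $M$,
\item the crossed product $M\rtimes_\alpha G$ by any action of a discrete amenable group.
\end{enumerate}
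\end{lemma}

\begin{proof}
Let $N$ be one of these algebras. By Lemma \ref{Matrices} and Lemma \ref{Basic} (iii), it suffices to find, for a finite set $F\subset N^1$ and a weak* neighbourhood $V$ of $0$ in $N$, a number $m$ and a normal completely positive contraction $\theta:M\otimes M_m\to N$ with
\[ F\subset\theta((M\otimes M_m)^1)+V . \]
In (i) and (ii) we take $m=1$ and let $\theta$ be the compression or the expectation.

For (iii) we use the usual F\o lner maps, see \cite[Section 4.2]{BO}. Let $M$ act on $H$, so that $N$ is generated on $H\otimes\ell^2(G)$ by the translations $\lambda_g$ and the operators $\pi(a)=\sum_s\alpha_{s^{-1}}(a)\otimes e_{s,s}$. For a finite set $S\subset G$, let $\sigma_S:N\to M\otimes B(\ell^2(S))$ be the compression to $H\otimes\ell^2(S)$, and set
\[ \theta_S\Big(\sum_{s,s'\in S}a_{s,s'}\otimes e_{s,s'}\Big)=\frac1{|S|}\sum_{s,s'\in S}\lambda_s\pi(a_{s,s'})\lambda_{s'}^* . \]
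Both maps are normal, unital and completely positive, and
\[ \theta_S\circ\sigma_S(\pi(a)\lambda_g)=\frac{|S\cap gS|}{|S|}\,\pi(a)\lambda_g . \]
By Kaplansky's theorem, the contractions in the span of the elements $\pi(a)\lambda_g$ are weak* dense in $N^1$. Hence $\theta=\theta_S$ works for a suitable F\o lner set $S$.
\end{proof}

We need two known theorems.

\medskip
\noindent{\it The Connes--Haagerup criterion} (\cite{Con}, \cite[Lemma 2.2]{Haa2}). A finite von Neumann algebra $N$ is injective if $\|\sum_{j=1}^m pu_j\otimes\overline{pu_j}\|=m$ for every non-zero central projection $p\in N$ and all unitaries $u_1,\dots,u_m\in N$.

\medskip
\noindent{\it Haagerup's reduction theorem} (\cite[Theorem 2.1]{HJX}). Let $M$ be a von Neumann algebra with a faithful normal state. Let $R=M\rtimes G$, where the discrete group $G=\bigcup_n2^{-n}\Z$ acts through the modular group. Then there is an increasing sequence of finite von Neumann subalgebras $R_n\subset R$ with weak* dense union, together with normal conditional expectations $E_n:R\to R_n$ which preserve the dual state. In particular, $E_n(x)\to x$ weak* for all $x\in R$.

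\begin{theorem}\label{Injective}
A von Neumann algebra is injective if and only if it is polynomially approximable.
\end{theorem}

\begin{proof}
An injective von Neumann algebra $M$ is semidiscrete \cite{Con, CE1}. A completely positive contraction $M_n\to M$ is almost $k$-positive for every $k$, and its rank is at most $k$ when $k\ge n^2$. So $M$ is $1$-approximable.

Conversely, suppose that $M$ is polynomially approximable. We first assume that $M$ is finite. Let $p$ be a non-zero central projection. By Lemma \ref{Permanence}, $pM$ is $K$-approximable for some $K$. Fix a normal tracial state $\tau$ of $pM$, unitaries $u_1,\dots,u_m\in pM$, and $\varepsilon\in(0,1)$. For arbitrarily large $k$, we can find an almost $k$-positive map $\varphi:D\to pM$ of rank at most $k^K$ and $y_j\in D^1$ with $\Real\tau(\varphi(y_j)u_j^*)>1-\varepsilon$ for all $j$. By Theorem \ref{Spectral},
\[ \Big\|\frac1m\sum_{j=1}^m u_j\otimes\overline{u_j}\Big\|\ge\big((1-4/\sqrt k)(1-\varepsilon)\big)^{2+16K}. \]
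Letting $k\to\infty$ and then $\varepsilon\to0$, we see that this norm is $1$. Hence $M$ is injective by the Connes--Haagerup criterion.

For the remaining cases we use the following observation. Let $P\subset B(H)$ be a von Neumann algebra. Suppose that $P$ has injective weak* closed subalgebras $P_i$, not necessarily containing $1_P$, and completely positive contractions $P\to P_i$ which converge to $\id_P$ in the point-weak* topology. Then $P$ is injective. Indeed, these maps extend to completely positive contractions $B(H)\to P_i$, and any point-weak* cluster point of the extensions is a projection onto $P$.

Now let $M$ have a faithful normal state, and take $R$ and $R_n$ from the reduction theorem. By Lemma \ref{Permanence} (iii) and (ii), each $R_n$ is polynomially approximable, and hence injective. By the observation, $R$ is injective. So is $M$, which is the range of a conditional expectation on $R$.

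In general, the supports $p$ of the normal states of $M$ form a net increasing to $1$. Each $pMp$ has a faithful normal state and is polynomially approximable, so it is injective. The observation applied to the maps $x\mapsto pxp$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{First}]
If $A$ is nuclear, then the CPAP gives (ii)--(iv), and its unital form gives (v). It is clear that (ii) implies (iii).

Suppose that (iii), (iv) or (v) holds. We may assume that $A$ is infinite dimensional. Choose $\eta>0$ such that $\kappa(n)\ge n^\eta$ for all large $n$. A small perturbation of a linearly independent family is linearly independent. Therefore, by enlarging $F$ and decreasing $\varepsilon$, we can force the rank of the approximating map to be as large as we like. Then $n$ and $k=\kappa(n)$ are also as large as we like.

Let $F\subset A^1$ be finite and closed under adjoints. In case (iii), take the given map $\varphi$, and in case (iv), take $\varphi=T$. In case (v), take
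\[ \varphi(x)=\Big(1+\frac1k\Big)^{-1}\,\frac{T(x)+T(x^*)^*}{2}. \]
By Lemma \ref{Basic}, in each case $\varphi$ is an almost $k$-positive map from a \Cs{} $D$ to $A$. For large $n$ it satisfies
\[ \rank\varphi\le n^2\le k^{2/\eta}\quad\text{and}\quad\dist(x,\varphi(D^1))<\varepsilon+\frac1k\ \text{ for all } x\in F . \]
Since $A^1$ is weak* dense in the unit ball of $A^{**}$, it follows that $A^{**}$ is $(2/\eta)$-approximable. By Theorem \ref{Injective}, $A^{**}$ is injective, and so $A$ is nuclear \cite{Con, CE1}.
\end{proof}

For a finitely supported function $h$ on a discrete group $\Gamma$, let $\|h\|_{\cb}$ be the completely bounded norm of the multiplier $\lambda_g\mapsto h(g)\lambda_g$ on $\Cr(\Gamma)$. If $\Gamma$ is weakly amenable with constant one, there are such functions tending to $1$ pointwise with $h(e)=1$ and $\|h\|_{\cb}\to1$. The speed of the last convergence detects amenability.

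\begin{corollary}\label{Rate}
A discrete group $\Gamma$ is amenable if and only if there are $\eta>0$ and a net of finitely supported functions $h_i$ on $\Gamma$ such that $h_i(e)=1$, $h_i\to1$ pointwise, and
\[ \|h_i\|_{\cb}\le1+|\supp h_i|^{-\eta}. \]
\end{corollary}

\begin{proof}
If $\Gamma$ is amenable, take finitely supported positive definite functions. Conversely, the multipliers are uniformly bounded, so they converge to the identity in the point-norm topology. They verify condition (v) of Theorem \ref{First} for $\kappa(n)=\lfloor n^\eta\rfloor$. Hence $\Cr(\Gamma)$ is nuclear, and $\Gamma$ is amenable \cite[Theorem 2.6.8]{BO}.
\end{proof}

For groups the exponent can be estimated explicitly. Recall that, by Kesten's theorem, the number $\rho$ below is less than $1$ whenever $S$ generates a non-amenable subgroup.

\begin{corollary}\label{Lower}
Let $S$ be a non-empty finite symmetric subset of a discrete group $\Gamma$, and set $\rho=\|\frac1{|S|}\sum_{g\in S}\lambda_g\|$. Let $0<\varepsilon\le1/4$ and $k\ge16/\varepsilon^2$. If an almost $k$-positive map $\varphi:D\to\Cr(\Gamma)$ of finite rank satisfies $\dist(\lambda_g,\varphi(D^1))<\varepsilon$ for all $g\in S$, then
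\[ \frac{\log\rank\varphi}{\log k}\ \ge\ \frac{\log(1/\rho)}{48\,\varepsilon}-\frac18 . \]
\end{corollary}

\begin{proof}
By Fell's absorption principle, $\|\frac1{|S|}\sum_{g\in S}\lambda_g\otimes\overline{\lambda_g}\|=\rho$. We apply Theorem \ref{Spectral} with the canonical trace and $r=\rank\varphi$. Since $t\ge(1-\varepsilon)^2\ge e^{-3\varepsilon}$, we get $\log(1/\rho)\le3\varepsilon\,(2+16\log r/\log k)$.
\end{proof}

\section{Examples of $k$-positive approximations}\label{Examples}

From now on, $A=\Cr(\F_2)$ and $\tau$ is its canonical trace. We write $|g|$ for the word length and $B_R=\{g\in\F_2:|g|\le R\}$, so that $|B_R|\le2\cdot3^R$. Let $p_\ell:A\to A$ be the multiplier of the characteristic function of $\{g:|g|=\ell\}$. In particular, $p_0(x)=\tau(x)1$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken with respect to $\tau$. We use the following facts from \cite{Haa1} and \cite[Section 12.3]{BO}.
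\begin{itemize}
\item[(H1)] $\|x\|\le(\ell+1)\|x\|_2$ for $x\in p_\ell(A)$.
\item[(H2)] $\|p_\ell\|_{\cb}\le2\ell$ for $\ell\ge1$.
\item[(H3)] $T_t=\sum_{\ell\ge0}t^\ell p_\ell$ is unital and completely positive for $t\in(0,1)$.
\end{itemize}

Call a positive element $X\in A\otimes M_k$ {\it normalized} if $\tau\otimes\id_k(X)=1$. For any positive $X$ and $\delta>0$, we can make $X+\delta1$ normalized by a congruence with an invertible element of $1\otimes M_k$. So it is enough to test the $k$-positivity of a map on $A$ on normalized elements.

\begin{lemma}\label{Sphere}
If $X\in A\otimes M_k$ is normalized, then $\|p_\ell\otimes\id_k(X)\|\le k(\ell+1)^2$.
\end{lemma}

\begin{proof}
For $x\in A$, (H1) gives
\[ \|p_\ell(x)\|_2^2=\tau(xp_\ell(x)^*)\le(\ell+1)\|x\|_1\|p_\ell(x)\|_2 . \]
Using (H1) again, we have $\|p_\ell(x)\|\le(\ell+1)^2\|x\|_1$. Since $X=[x_{i,j}]$ is positive, the Cauchy--Schwarz inequality gives $\|x_{i,j}\|_1\le\tau(x_{i,i})^{1/2}\tau(x_{j,j})^{1/2}=1$. Thus every entry of $p_\ell\otimes\id_k(X)$ has norm at most $(\ell+1)^2$.
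\end{proof}

The next construction is that of \cite[Theorem 4.6]{DH}, with attention to the size of the support. For $s\in(0,1/2]$ and $k\ge2$, set
\begin{equation}\label{DefT}
t=1-s,\qquad R=\Big\lceil\frac3s\log k\Big\rceil,\qquad T=\frac1{1+2s}\Big(2s\,p_0+\sum_{\ell=0}^Rt^\ell p_\ell\Big).
\end{equation}
Then $T$ is unital and $T(\lambda_g)=\mu(g)\lambda_g$, where the function $\mu$ is supported in $B_R$, takes values in $[0,1]$, and satisfies $\mu(g^{-1})=\mu(g)$ and
\begin{equation}\label{Error}
1-\mu(g)\le(|g|+2)s\quad\text{for } g\in B_R .
\end{equation}

\begin{proposition}\label{Multiplier}
Fix $s\in(0,1/2]$. For all sufficiently large $k$, we have
\[ \rank T\le k^{4/s},\qquad\|T\|_{\cb}\le1+\frac1k, \]
and
\[ \frac s2\le T\otimes\id_k(X)\le k(R+1)^3\quad\text{for every normalized } X\in A\otimes M_k . \]
In particular, $T$ is a $k$-positive contraction.
\end{proposition}

\begin{proof}
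We have $\rank T\le2\cdot3^R\le6k^{(3\log3)/s}$, which is at most $k^{4/s}$ for large $k$. Set $C_s=\sum_{\ell\ge0}(\ell+1)^2t^{\ell/2}$. Since $t^{R/2}\le e^{-sR/2}\le k^{-3/2}$, for large $k$ we have
\begin{equation}\label{Tail}
\sum_{\ell>R}(\ell+1)^2t^\ell\le C_sk^{-3/2}\le\frac sk .
\end{equation}
Write $(1+2s)T=2s\,p_0+T_t-\sum_{\ell>R}t^\ell p_\ell$. The estimate of $\|T\|_{\cb}$ follows from (H2), (H3) and \eqref{Tail}. For a normalized $X$, it follows from (H3), Lemma \ref{Sphere} and \eqref{Tail} that
\[ (1+2s)\,T\otimes\id_k(X)\ge2s-s=s, \]
which gives the lower bound. Lemma \ref{Sphere} also gives $\|T\otimes\id_k(X)\|\le\sum_{\ell=0}^Rk(\ell+1)^2\le k(R+1)^3$.
\end{proof}

With $s=\varepsilon/4$, the map $T$ approximates the standard generators and their inverses within $\varepsilon$, and its rank is at most $k^{16/\varepsilon}$. So the order $1/\varepsilon$ in Corollary \ref{Lower} is optimal.

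\begin{remark}
Since $A$ has the completely contractive approximation property \cite{DH}, the lower bound in Definition \ref{Almost} cannot be omitted in Theorem \ref{Injective}.

Also, Theorem \ref{First} does not extend from the identity to arbitrary completely positive maps. Keep $t$ and $R$ as in \eqref{DefT}, but replace both occurrences of $2s$ in the formula for $T$ by a small positive number. The proof above then approximates $T_t$ arbitrarily well by unital $k$-positive maps of rank at most $k^{4/(1-t)}$. However, $T_t$ is not nuclear for $t>1/\sqrt3$. If it were, then $x\otimes\overline y\mapsto\tau(T_t(x)y^*)$ would be a state on $A\otimes\overline A$. Evaluating this state on the average of $\lambda_g\otimes\overline{\lambda_g}$ over $|g|=\ell$ and using (H1), we would get $t^\ell\le(\ell+1)3^{-\ell/2}$ for all $\ell$.
\end{remark}

\section{Factorization through matrix algebras}

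It remains to factor such approximations through matrix algebras whose size is polynomial in $k$. For fixed $k$ and without control of the size, related maps are obtained from lifting theorems in \cite{RS, Pis3}. We use random matrices instead.

\begin{theorem}[{\cite[Theorem 1.3]{CGV}}]\label{Strong}
There is a universal constant $C_0$ with the following property. Let $\pi$ be the random representation of $\F_2$ which sends the two generators to independent Haar distributed unitaries in $M_n$. Let $q,k\in\N$, $\theta\in(0,1)$, and $a_g\in M_k$ for $g\in B_q$. If $n\ge(2qk/\theta)^{C_0}$, then the inequality
\begin{equation}\label{Dominate}
\Big\|\sum_{g\in B_q}\pi(g)\otimes a_g\Big\|\le(1+\theta)\Big\|\sum_{g\in B_q}\lambda_g\otimes a_g\Big\|
\end{equation}
fails with probability at most $e^{-\sqrt n}$.
\end{theorem}

This is a weak form of the result in \cite{CGV}. The bound there is $(n/c\theta)\exp(-cn\theta^2/\log^2(n\theta^2))$, where $1/c$ is at most polynomial in $q$, and it allows much larger $k$. We need only the polynomial dependence on $q$, $k$ and $1/\theta$. A net argument, as in \cite{Pis2}, makes the estimate uniform in the coefficients.

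\begin{lemma}\label{Uniform}
There is a universal constant $C_1$ such that, for $q,k\in\N$, $\theta\in(0,1)$ and $n\ge(k3^q/\theta)^{C_1}$, some unitary representation $\pi:\F_2\to M_n$ satisfies \eqref{Dominate} for all choices of $a_g\in M_k$.
\end{lemma}

\begin{proof}
The subspace $E=\mathrm{span}\{\lambda_g:g\in B_q\}\otimes M_k$ of $A\otimes M_k$ has real dimension $d\le4k^23^q$. Its unit sphere has a $(\theta/4)$-net of at most $(9/\theta)^d$ points. If $C_1$ is large enough, then Theorem \ref{Strong} applies with $\theta/4$ in place of $\theta$, and $\sqrt n>d\log(9/\theta)$. Hence there is a representation $\pi$ such that $\|\pi\otimes\id_k(x)\|\le1+\theta/4$ for all points $x$ of the net. The norm of $\pi\otimes\id_k$ on $E$ is then at most $(1+\theta/4)/(1-\theta/4)\le1+\theta$.
\end{proof}

\begin{theorem}\label{Factor}
For any finite set $F\subset A$ and $\varepsilon>0$, there is $K>0$ such that the following statements hold for all sufficiently large $k$ and all $n\ge k^K$.
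\begin{enumerate}
\item There is a unital $k$-positive map $T:A\to A$ of rank at most $n$ such that $\|T\|_{\cb}\le1+1/k$ and $\|T(x)-x\|<\varepsilon$ for all $x\in F$.
\item There are $k$-positive contractions $\psi:A\to M_n$ and $\varphi:M_n\to A$ such that $\|\varphi\circ\psi(x)-x\|<\varepsilon$ for all $x\in F$.
\end{enumerate}
\end{theorem}

\begin{proof}
All the maps will be contractions, so we may assume that $F=\{\lambda_h:h\in B_L\}$ for some $L$. Choose $s\in(0,1/2]$ with $(2L+6)s<\varepsilon$, and let $R$, $T$ and $\mu$ be as in Section \ref{Examples}. We take $k$ so large that $R\ge L$. Then (i) follows from Proposition \ref{Multiplier} and \eqref{Error}, for any $K\ge4/s$.

To prove (ii), set
\[ b=k(R+1)^3,\qquad\theta=\frac s{2b},\qquad q=10R . \]
Since $R=\lceil(3/s)\log k\rceil$, there is $K\ge4/s$, depending only on $s$, such that $(k3^q/\theta)^{C_1}\le k^K$ for large $k$. For $n\ge k^K$, let $\pi:\F_2\to M_n$ be as in Lemma \ref{Uniform}. We extend $\pi$ linearly to the group algebra.

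Define a unital self-adjoint map $\psi:A\to M_n$ by $\psi=\pi\circ T$. Let $X\in A\otimes M_k$ be normalized and $Y=T\otimes\id_k(X)$. By Proposition \ref{Multiplier}, $\|b-Y\|\le b-s/2$. Hence \eqref{Dominate} gives
\[ \|b-\psi\otimes\id_k(X)\|\le(1+\theta)(b-s/2)\le b, \]
so $\psi\otimes\id_k(X)\ge0$. Thus $\psi$ is a $k$-positive contraction.

Next, define a self-adjoint map $\varphi_0:M_n\to A$ by
\[ \varphi_0(y)=\sum_{g\in B_R}\mu(g)\tr(y\pi(g)^*)\lambda_g . \]
It satisfies $\tau(\varphi_0(y)x)=\tr(y\psi(x))$ for $x\in A$ and $y\in M_n$. For positive elements $Z\in M_n\otimes M_k$ and $X\in A\otimes M_k$, it follows that
\[ \tau\otimes\tr\big((\varphi_0\otimes\id_k)(Z)\,X\big)=\tr\otimes\tr\big(Z\,(\psi\otimes\id_k)(X)\big)\ge0 . \]
Because $\tau$ is faithful, $\varphi_0$ is $k$-positive.

To compute $\varphi_0\circ\psi$, we estimate $\tr\pi(g)$ for $g\in B_{2R}\setminus\{e\}$. At least two of the four letters $c$ make $cgc^{-1}$ a reduced word, and we fix one of them. There are $3^{4R-1}$ reduced words $w$ of length $4R$ which end in $c$. The corresponding elements $wgw^{-1}$ are distinct, and they have the same length $8R+|g|\le q$. Let $x$ be the average of the unitaries $\lambda_{wgw^{-1}}$. By (H1) and \eqref{Dominate},
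\[ |\tr\pi(g)|=|\tr\pi(x)|\le2\|x\|\le2(10R+1)\,3^{-(4R-1)/2}\le4(10R+1)\,9^{-R}. \]
Consequently, for $h\in B_R$ and large $k$,
\[ \|\varphi_0(\pi(h))-\mu(h)\lambda_h\|\le\sum_{g\in B_R\setminus\{h\}}|\tr\pi(hg^{-1})|\le8(10R+1)\,3^{-R}\le s . \]
The case $h=e$ shows that $\|\varphi_0\|=\|\varphi_0(1)\|\le1+s$, so $\varphi=(1+s)^{-1}\varphi_0$ is a $k$-positive contraction. Finally, $\psi(\lambda_h)=\mu(h)\pi(h)$, and by \eqref{Error} we have, for $h\in B_L$,
\[ \|\varphi\circ\psi(\lambda_h)-\lambda_h\|\le s+1-\frac{\mu(h)^2}{1+s}\le(2L+6)s<\varepsilon . \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Second}]
Given $F$ and $\varepsilon$, take $K$ from Theorem \ref{Factor}. By the assumption on $\kappa$, there are arbitrarily large $n$ with $\kappa(n)\le n^{1/K}$. For such $n$, set $k=\lfloor n^{1/K}\rfloor$, so that $k\ge\kappa(n)$ and $n\ge k^K$. Part (i) of Theorem \ref{Factor} gives conditions (iv) and (v) of Theorem \ref{First}, and part (ii) gives conditions (ii) and (iii).
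\end{proof}

\end{document}
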